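\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\BUC}{BUC}

\begin{document}

\title[A short proof of homogenization in one dimension]{A short proof of stochastic homogenization for nonconvex Hamilton-Jacobi equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armstrong, Tran and Yu that coercive Hamilton-Jacobi equations in one space dimension homogenize in stationary ergodic media. It rests on a comparison principle for derivatives and uses no information about the shape of the Hamiltonian.
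\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}
This note concerns the equation
\begin{equation}\label{e.pde}
u^\ep_t+H(u^\ep_x)+V\left(\frac x\ep\right)=0\quad\text{in }\R\times(0,\infty),
\end{equation}
in which $H$ is continuous and coercive, but need not be convex, and $V$ is a bounded, stationary ergodic potential. Armstrong, Tran and Yu~\cite{ATY} proved that, as $\ep\to0$, its solutions converge almost surely to those of a deterministic equation
\begin{equation}\label{e.hom}
u_t+\overline H(u_x)=0\quad\text{in }\R\times(0,\infty).
\end{equation}
We prove their theorem using only the basic theory of viscosity solutions and Birkhoff's ergodic theorem.

\smallskip

For convex Hamiltonians, stochastic homogenization goes back to Souganidis~\cite{S} and Rezakhanlou and Tarver~\cite{RT}. The quasi-convex case was treated by Davini and Siconolfi~\cite{DS} and Armstrong and Souganidis~\cite{AS}. Without such an assumption, homogenization can fail in dimension two and higher, as shown by Ziliotto~\cite{Z} and Feldman and Souganidis~\cite{FS}. Even on the line, the periodic argument breaks down because sublinear correctors need not exist (Lions and Souganidis~\cite{LS}).

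\smallskip

We know of two earlier routes to nonconvex homogenization on the line. The proof in~\cite{ATY}, which Gao~\cite{G} extended to nonseparable Hamiltonians, approximates $H$ by a function with finitely many wells, assembles correctors from the branches of $H^{-1}$, and argues by induction on the number of wells with the help of several gluing lemmas. The second route passes through equations with positive viscosity, which were homogenized by Davini~\cite{D} and by Kosygina and Yilmaz~\cite{KY}. In~\cite{KY}, stationary correctors are built from an ODE, their mean slopes are shown to form a closed set, and a bridging lemma handles the gaps of this set, where $\overline H$ is flat. Jin~\cite{J} recently removed the viscosity, for superlinear Hamiltonians, by a continuous dependence estimate.

\smallskip

Our argument is by contradiction. If the discounted approximations of $\overline H(p)$ do not converge, their cluster values fill an interval. Each value $\mu$ in this interval yields a solution of $H(w')+V=\mu$ with stationary derivative. The main point is that this derivative can be placed between any two ordered ones whose means enclose $p$. Solutions at well separated levels have well separated derivatives, so there is room for only finitely many such insertions. We never approximate the equation, decide which slopes have correctors, or examine flat pieces. On the other hand, the proof does not give the additional information on the shape of $\overline H$ found in~\cite{ATY}.

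\subsection{Precise statement of the main result}
Let $\Omega:=\BUC(\R)$, let $\F$ be the $\sigma$-algebra generated by the evaluations $V\mapsto V(y)$, and put $T_zV:=V(\cdot+z)$. We fix a probability measure $\P$ on $(\Omega,\F)$ such that
\begin{equation}\label{e.erg}
\text{each $T_z$ preserves $\P$, and each invariant event has probability $0$ or $1$,}
\end{equation}
and such that, for some constant $\overline m$,
\begin{equation}\label{e.bdd}
\P\Big[\sup_{\R}|V|\le\overline m\Big]=1.
\end{equation}
The only hypothesis on the Hamiltonian is
\begin{equation}\label{e.coer}
H\in C(\R)\quad\text{and}\quad H(p)\to+\infty\ \text{ as }|p|\to\infty.
\end{equation}
Solutions are always meant in the viscosity sense. For $g\in\BUC(\R)$, we write $u^\ep(x,t,g)$ for the solution of~\eqref{e.pde} with initial datum $g$.

\begin{theorem}[{\cite[Theorem 1.1]{ATY}}]\label{t.main}
Under \eqref{e.erg}--\eqref{e.coer}, there is $\overline H\in C(\R)$, with $\overline H(p)\to+\infty$ as $|p|\to\infty$, for which the following holds with probability one. For every $g\in\BUC(\R)$, the functions $u^\ep(\cdot,\cdot,g)$ converge locally uniformly in $\R\times[0,\infty)$, as $\ep\to0$, to the solution of~\eqref{e.hom} with initial datum $g$.
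\end{theorem}

The proof has two ingredients, both with antecedents.

\smallskip

\noindent{\it $\bullet$ The discounted equation preserves the order of derivatives} (Lemma~\ref{l.order}). This is the Hamilton-Jacobi form of the comparison principle for scalar conservation laws of Kruzhkov~\cite{K} and Crandall~\cite{C}. We prove it directly.

\smallskip

\noindent{\it $\bullet$ A stationary solution can be selected between two barriers} (Lemma~\ref{l.select}). Taking the largest derivative to obtain stationarity is an idea of~\cite[Section 3]{ATY}. The insertion of a stationary solution between two ordered ones appears, for viscous equations, in~\cite{DKY,KY}, and \cite{KY} is the work closest to ours. Cardaliaguet and Souganidis~\cite{CS} showed that limits of discounted solutions give correctors, though possibly with the wrong slope. What we add is that the assumed failure of convergence supplies the solutions to be inserted, while Lemma~\ref{l.order} keeps them between the barriers.

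\smallskip

The contradiction is reached in Section~\ref{s.proof}. The appendix contains only standard arguments, included for completeness.

\section{Preliminaries}

For $p\in\R$ and $\lambda>0$, let $v_\lambda(\cdot,p)$ be the bounded solution of
\[
\lambda v_\lambda+H(p+v_\lambda')+V(y)=0\quad\text{in }\R.
\]
As in~\cite{ATY}, Theorem~\ref{t.main} reduces to the next statement. The reduction is carried out in Appendix~\ref{s.reduction}.

\begin{theorem}\label{t.cell}
For each $p\in\R$ there is a constant $\overline H(p)$ such that, almost surely, $-\lambda v_\lambda(0,p)\to\overline H(p)$ as $\lambda\to0$.
\end{theorem}

From now on we remove from $\Omega$ the invariant null set where $\sup|V|>\overline m$. Let $X_L$ be the set of $L$-Lipschitz functions on $\R$ that vanish at $0$. We give $\Omega$ and $X_L$ the topology of locally uniform convergence. Both are then separable and metrizable, $X_L$ is compact, and their Borel $\sigma$-algebras are generated by the evaluations. We write $\ell_p(y):=py$ and $\langle y\rangle:=(1+y^2)^{1/2}$.

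We will need the discounted equation with an arbitrary Lipschitz function $G$ in place of $\ell_p$:
\begin{equation}\label{e.res}
\lambda(u-G)+H(u')+V(y)=0.
\end{equation}
The following facts are classical; see~\cite{CIL,T}.

\smallskip

\noindent{\it Comparison.} Let $u$ be a Lipschitz subsolution and $w$ a Lipschitz supersolution of~\eqref{e.res} in an open interval $I$, bounded or not. If $u\le w$ at the finite endpoints of $I$, then $u\le w$ in $I$. (The proof is recalled in Appendix~\ref{s.comparison}.)

\smallskip

\noindent{\it Stability and consistency.} If solutions and their equations converge locally uniformly, then the limit solves the limit equation. A Lipschitz solution satisfies its equation almost everywhere.

\smallskip

\noindent{\it Existence.} If $G$ is $L$-Lipschitz and $A:=\max_{[-L,L]}|H|+\overline m$, then $G-A/\lambda$ is a subsolution and $G+A/\lambda$ is a supersolution of~\eqref{e.res} in $\R$. Perron's method gives a solution between them, which is Lipschitz by coercivity.

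\smallskip

Denote this solution by $R_\lambda G$, and set
\[
h_\lambda[G]:=\lambda(G-R_\lambda G),\qquad\text{so that}\qquad H\big((R_\lambda G)'\big)+V=h_\lambda[G].
\]
In particular, $h_\lambda[\ell_p]=-\lambda v_\lambda(\cdot,p)$. For $L$-Lipschitz $G$ we obtain, in turn,
\begin{equation}\label{e.bounds}
|h_\lambda[G]|\le C_L,\qquad |(R_\lambda G)'|\le C_L,\qquad |h_\lambda[G]'|\le C_L\lambda,
\end{equation}
where $C_L$ depends only on $L$, $H$ and $\overline m$. By uniqueness, $R_\lambda$ commutes with the addition of constants and with simultaneous translations of $G$ and $V$. By~\eqref{e.bounds}, stability and uniqueness, $R_\lambda G$ depends continuously on $(\lambda,G,V)\in(0,\infty)\times X_L\times\Omega$.

The first lemma says that a sublinear change in $G$ has no effect as $\lambda\to0$.

\begin{lemma}\label{l.sublinear}
For each $L$ there is a modulus $\rho$, independent of $V$, with the following property. If $G_1,G_2\in X_L$ and $|G_1-G_2|\le B+\eta\langle\cdot\rangle$, where $B\ge0$ and $0\le\eta\le1$, then
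\[
\big|h_\lambda[G_1](0)-h_\lambda[G_2](0)\big|\le\lambda(B+\eta)+\rho(\eta).
\]
In particular, the left side tends to $0$ with $\lambda$ if $G_1(y)-G_2(y)=o(|y|)$ as $|y|\to\infty$.
\end{lemma}

\begin{proof}
Let $\rho$ be the modulus of continuity of $H$ on $[-C_L-1,C_L+1]$. Then $R_\lambda G_2+B+\eta\langle\cdot\rangle+\rho(\eta)/\lambda$ is a supersolution of~\eqref{e.res} with $G=G_1$, so it lies above $R_\lambda G_1$. Evaluate at $0$ and exchange the indices. In the sublinear case, every $\eta\in(0,1]$ is allowed for a suitable $B$.
\end{proof}

For Lipschitz functions on $\R$, we write
\[
G_1\preceq G_2\quad\text{if $G_2-G_1$ is nondecreasing, that is, if $G_1'\le G_2'$ a.e.}
\]

\begin{lemma}\label{l.order}
If $G_1\preceq G_2$, then $R_\lambda G_1\preceq R_\lambda G_2$.
\end{lemma}

\begin{proof}
Put $u_i:=R_\lambda G_i$ and suppose that $(u_2-u_1)(y_1)>(u_2-u_1)(y_2)$ for some $y_1<y_2$. After adding a constant to $G_2$, we may assume that the first value is positive and the second negative. Let $I_1$ be the component of $\{u_2>u_1\}$ containing $y_1$, and $I_2$ the component of $\{u_2<u_1\}$ containing $y_2$.

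If $G_2\le G_1$ throughout $I_1$, then $u_2$ is a subsolution there of the equation for $u_1$. Comparison gives $u_2\le u_1$ in $I_1$, which is false. Hence $G_2>G_1$ somewhere in $I_1$. In the same way, $G_2<G_1$ somewhere in $I_2$. Since $I_1$ lies to the left of $I_2$, this contradicts $G_1\preceq G_2$.
\end{proof}

A \emph{solution of level} $\mu\in\R$ is a Lipschitz solution of
\[
H(w')+V(y)=\mu\quad\text{in }\R.
\]
Such a function satisfies $R_\lambda w=w-\mu/\lambda$. Therefore, by Lemma~\ref{l.order},
\begin{equation}\label{e.barrier}
w\preceq G\ \Longrightarrow\ w\preceq R_\lambda G,\qquad\quad G\preceq w\ \Longrightarrow\ R_\lambda G\preceq w.
\end{equation}

\section{Selection of a stationary solution}

Fix $L>0$ throughout this section.

\begin{definition}
A \emph{profile} is a measurable map $V\mapsto F(\cdot,V)$ from $\Omega$ to $X_L$ such that
\begin{equation}\label{e.profile}
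F(y,T_zV)=F(y+z,V)-F(z,V)\quad\text{for all }y,z,V.
\end{equation}
Its \emph{mean slope} is $\theta(F):=\E[F(1)]$. A \emph{stationary solution} is a profile that is almost surely a solution of one deterministic level.
\end{definition}

For a profile, $\int_0^yF(1,T_zV)\,dz=F(y,V)+O(L)$. The ergodic theorem thus gives
\begin{equation}\label{e.slope}
F(y)=\theta(F)\,y+o(|y|)\quad\text{as }|y|\to\infty,\ \text{almost surely.}
\end{equation}
Since $R_\lambda$ commutes with constants and translations, we also have
\begin{equation}\label{e.stat}
h_\lambda[F](y,V)=h_\lambda[F](0,T_yV).
\end{equation}

\begin{lemma}\label{l.select}
Let $F_1,F_2$ be profiles and let $\mu\in\R$. Suppose that the set
\[
K(V):=\{w\in X_L:\ w\text{ is a solution of level }\mu\text{ and }F_1\preceq w\preceq F_2\}
\]
is almost surely nonempty. Then some profile $\Phi$ belongs to $K(V)$ almost surely.
\end{lemma}

\begin{proof}
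{\it Step 1. Construction.} If $K(V)$ is empty, set $\Phi:=0$. Otherwise take a dense sequence $(w_n)$ in $K(V)$ and set
\[
\Phi(y):=\int_0^y\sup_nw_n'(z)\,dz.
\]
The relation $\preceq$ is preserved under limits, so $\Phi$ is the least upper bound of $K(V)$ for $\preceq$, normalized by $\Phi(0)=0$. In particular, it does not depend on $(w_n)$, and $F_1\preceq\Phi\preceq F_2$. It satisfies~\eqref{e.profile} because $K(T_zV)=\{w(\cdot+z)-w(z):w\in K(V)\}$.

\smallskip

{\it Step 2. Measurability.} For $a<b$, let $M(a,b):=\sup_{w\in K(V)}(w(b)-w(a))$, with $\sup\emptyset=-\infty$. By stability and the compactness of $X_L$, this is an upper semicontinuous function of $(V,F_1,F_2)$, hence a random variable. On the event $\{K\ne\emptyset\}=\{M(0,1)>-\infty\}$,
\[
\Phi(b)-\Phi(a)=\sup\sum_{i}M(a_{i-1},a_i),
\]
where the supremum is over partitions $a=a_0<\dots<a_k=b$. Indeed, the right side is at most the left. It is also additive over adjacent intervals, since refinement does not decrease the sums. So it is the increment of a Lipschitz upper bound of $K(V)$, which gives the reverse inequality. As $M$ is continuous in $(a,b)$, rational partition points suffice. Thus $\Phi$ is measurable, and is a profile.

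\smallskip

{\it Step 3. The equation.} By~\eqref{e.barrier}, $R_1\Phi$ is another upper bound of $K(V)$. Hence $\Phi\preceq R_1\Phi$, which means that $h:=h_1[\Phi]=\Phi-R_1\Phi$ is nonincreasing. But $h$ is bounded, and $\E[h(-n)]=\E[h(n)]$ for all $n\in\N$ by~\eqref{e.stat}. So $h$ is almost surely constant in $y$, and $\Phi=R_1\Phi+h$ is a solution of level $h$. Finally, at almost every point we have $H(w_n')+V=\mu$ for all $n$. Since $H$ is continuous, also $H(\Phi')+V=\mu$ a.e., and therefore $h=\mu$.
\end{proof}

\section{Homogenization by repeated insertion}\label{s.proof}

\begin{proof}[Proof of Theorem~\ref{t.cell}]
Fix $p$. By~\eqref{e.stat} and the last bound in~\eqref{e.bounds}, the bounded random variables
\[
h_-:=\liminf_{\lambda\to0}h_\lambda[\ell_p](0)\quad\text{and}\quad h_+:=\limsup_{\lambda\to0}h_\lambda[\ell_p](0)
\]
are translation invariant, hence almost surely constant. Suppose for a contradiction that $\gamma:=(h_+-h_-)/4>0$. Choose $L>|p|$ and then $\delta>0$ so that
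\begin{align}
H(q)-\overline m\ge h_++\gamma\quad&\text{if }|q|\ge L,\label{e.L}\\
|H(q)-H(q')|<\gamma\quad&\text{if }q,q'\in[-L,L]\text{ and }|q-q'|<\delta.\label{e.delta}
\end{align}

Call a pair of profiles $(F_1,F_2)$ a \emph{bracket} if
\begin{itemize}
\item $F_1\preceq F_2$ almost surely, and $\theta(F_1)\le p\le\theta(F_2)$;
\item $F_1$ is $\ell_{-L}$ or a stationary solution, and $F_2$ is $\ell_L$ or a stationary solution.
\end{itemize}
Its \emph{width} is $\theta(F_2)-\theta(F_1)\ge0$. The pair $(\ell_{-L},\ell_L)$ is a bracket. We show that from any bracket $(F_1,F_2)$ one can make another whose width is smaller by at least $\delta$. Repeating this more than $2L/\delta$ times gives the contradiction.

\smallskip

{\it Step 1. Choice of a level.} The numbers $h_-$, $h_-+2\gamma$ and $h_+$ are at least $2\gamma$ apart. So one of them, say $\mu$, is at distance at least $\gamma$ from the level of each $F_i$ that is a stationary solution. Using~\eqref{e.L} when $F_i=\ell_{\pm L}$, we have in all cases, almost surely,
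\begin{equation}\label{e.away}
|H(F_i')+V-\mu|\ge\gamma\quad\text{a.e. in }\R,\quad i=1,2.
\end{equation}

\smallskip

{\it Step 2. A solution of level $\mu$ inside the bracket.} Choose $s\in[0,1]$ so that the profile $G:=sF_1+(1-s)F_2$ has mean slope $p$. What follows holds for almost every $V$. By~\eqref{e.slope} and Lemma~\ref{l.sublinear}, $h_\lambda[G](0)$ has lower limit $h_-$ and upper limit $h_+$ as $\lambda\to0$. It is continuous in $\lambda$, so there are $\lambda_n\to0$, depending on $V$, such that
\[
h_{\lambda_n}[G](0)\to\mu.
\]
By~\eqref{e.bounds}, $h_{\lambda_n}[G]\to\mu$ locally uniformly, and a subsequence of $R_{\lambda_n}G-(R_{\lambda_n}G)(0)$ converges locally uniformly to a Lipschitz function $w$. By stability, $w$ is a solution of level $\mu$. By~\eqref{e.L}, $w\in X_L$.

We claim that $F_1\preceq w$. This is clear if $F_1=\ell_{-L}$. Otherwise $F_1$ is a solution and $F_1\preceq G$, so~\eqref{e.barrier} gives $F_1\preceq R_{\lambda_n}G$, and we pass to the limit. Likewise $w\preceq F_2$. Lemma~\ref{l.select} now provides a stationary solution $\Phi$ of level $\mu$ with $F_1\preceq\Phi\preceq F_2$ almost surely.

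\smallskip

{\it Step 3. The width drops.} Since $H(\Phi')+V=\mu$ a.e., \eqref{e.away} says that $|H(F_i')-H(\Phi')|\ge\gamma$ a.e. By~\eqref{e.delta},
\[
F_1'+\delta\le\Phi'\le F_2'-\delta\quad\text{a.e. in }\R.
\]
Integrating over $[0,1]$ and taking expectations, we get $\theta(F_1)+\delta\le\theta(\Phi)\le\theta(F_2)-\delta$. The required bracket is $(\Phi,F_2)$ if $\theta(\Phi)\le p$, and $(F_1,\Phi)$ otherwise.

\smallskip

We conclude that $h_-=h_+$, and define $\overline H(p)$ to be their common value.
\end{proof}

\begin{remark}
The separable form of the Hamiltonian played no role. As in the setting of~\cite{G}, let the sample point be a function $H(p,y)$ whose law is stationary and ergodic in $y$. Assume that it is coercive in $p$, and bounded and uniformly continuous on each strip $[-r,r]\times\R$, all uniformly in $y$ and in the sample. Then the same proof applies, with $H(q,y)$ written for $H(q)+V(y)$.
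\end{remark}

\appendix
\section{Auxiliary arguments}

\subsection{From the discounted problem to Theorem~\ref{t.main}}\label{s.reduction}
This passage is well known; compare~\cite[Lemma 5.1]{AS} and~\cite[Lemma 7.1]{ACS}. Comparison with constants gives $|\lambda v_\lambda(\cdot,p)+H(p)|\le\overline m$, so $\overline H$ is coercive. Lemma~\ref{l.sublinear} and~\eqref{e.stat} give, for every $V$,
\begin{equation}\label{e.pq}
\sup_{\R}|\lambda v_\lambda(\cdot,p)-\lambda v_\lambda(\cdot,q)|\le\lambda|p-q|+\rho(|p-q|)
\end{equation}
whenever $|p|,|q|\le L$ and $|p-q|\le1$. Hence $\overline H$ is continuous.

\begin{lemma}\label{l.uniform}
With probability one, for all $p\in\R$ and $r>0$,
\[
\lim_{\lambda\to0}\ \sup_{|y|\le r/\lambda}\big|\lambda v_\lambda(y,p)+\overline H(p)\big|=0.
\]
\end{lemma}

\begin{proof}
By~\eqref{e.pq} it is enough to treat rational $p$, and hence a fixed $p$. Let $\eta>0$. By Theorem~\ref{t.cell}, for some $\lambda_0>0$ the event
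\[
E:=\big\{|\lambda v_\lambda(0,p)+\overline H(p)|\le\eta\ \text{ for all }\lambda\le\lambda_0\big\}
\]
has positive probability. Put $Z:=\{z:T_zV\in E\}$. By the ergodic theorem, almost surely $\lambda|Z\cap\lambda^{-1}I|\to\P[E]\,|I|$ for every bounded interval $I$. Cover $[-r,r]$ by finitely many intervals of length $\eta$. It follows that, for small $\lambda$, every $y$ with $|y|\le r/\lambda$ is within $\eta/\lambda$ of a point of $Z$. By~\eqref{e.stat} and~\eqref{e.bounds}, $|\lambda v_\lambda(y,p)+\overline H(p)|\le(1+C_L)\eta$ for these $y$, where $L>|p|$ is fixed. Now let $\eta\to0$ along a sequence.
\end{proof}

We use the standard theory of the Cauchy problem~\cite{CIL,T}. For $g\in\BUC(\R)$, each of \eqref{e.pde} and~\eqref{e.hom} has a unique solution that is bounded and uniformly continuous for bounded times, and the solution map is a contraction in the supremum norm. If $g$ is also Lipschitz, then $u^\ep$ is Lipschitz uniformly in $\ep$. Lipschitz sub- and supersolutions of~\eqref{e.pde} obey the comparison principle on bounded rectangles.

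\begin{proof}[Proof of Theorem~\ref{t.main}]
We follow Evans's perturbed test function method~\cite{E}. Fix $V$ in the event of Lemma~\ref{l.uniform}. By the contraction property, we may assume that $g$ is bounded and Lipschitz. By compactness and uniqueness, it then suffices to show that any locally uniform limit $u$ of $u^\ep$, along a sequence $\ep\to0$, solves~\eqref{e.hom}. We check that $u$ is a subsolution; the other half is symmetric.

Let $\varphi$ be smooth, and let $u-\varphi$ have a strict local maximum at $(x_0,t_0)$, where $t_0>0$. Put $p:=\varphi_x(x_0,t_0)$ and suppose that $\varphi_t(x_0,t_0)+\overline H(p)>0$. The functions $W^\ep(x):=\ep v_\ep(x/\ep,p)$ are uniformly Lipschitz, converge locally uniformly to $-\overline H(p)$, and solve
\[
W^\ep+H\big(p+(W^\ep)'\big)+V(x/\ep)=0.
\]
Suppose that a smooth $\psi$ touches $\varphi+W^\ep$ from below at $(x,t)$. At that point $\psi_t=\varphi_t$, the number $k:=\psi_x-\varphi_x$ is bounded by the Lipschitz constant of $W^\ep$, and
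\[
\psi_t+H(\psi_x)+V(x/\ep)\ge\varphi_t-W^\ep(x)+H(\varphi_x+k)-H(p+k).
\]
The right side is positive if $(x,t)$ lies in a small fixed rectangle $Q$ centered at $(x_0,t_0)$ and $\ep$ is small. Thus $\varphi+W^\ep$ is a supersolution of~\eqref{e.pde} in $Q$, and
\[
(u^\ep-\varphi-W^\ep)(x_0,t_0)\le\max_{\partial Q}\,(u^\ep-\varphi-W^\ep).
\]
In the limit, $(u-\varphi)(x_0,t_0)\le\max_{\partial Q}(u-\varphi)$. This is impossible at a strict maximum.
\end{proof}

\subsection{Comparison on an interval}\label{s.comparison}
Let $u,w,I$ be as in the comparison principle for~\eqref{e.res}. The two differential inequalities hold a.e., so $u-G$ and $G-w$ are bounded above in $I$, and so is $u-w$. Suppose that $u-w=2\kappa>0$ at some point of $I$. For small $\eta>0$, the function
\[
\Psi(x,y):=u(x)-w(y)-\frac{(x-y)^2}{2\eta}-\eta\langle x\rangle
\]
attains a maximum, of value at least $\kappa$, at some $(x,y)\in\overline I\times\overline I$. From $\Psi(x,y)\ge\Psi(x,x)$ we see that $k:=(x-y)/\eta$ stays bounded as $\eta\to0$. Since $u(x)-w(y)\ge\kappa$ and $u\le w$ on $\partial I$, both points lie in $I$ for small $\eta$. Subtracting the viscosity inequalities gives
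\[
\lambda\kappa\le\lambda|G(x)-G(y)|+|V(x)-V(y)|+\big|H(k)-H\big(k+\eta x/\langle x\rangle\big)\big|.
\]
The right side tends to $0$ with $\eta$, a contradiction.\qed

\end{document}
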